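\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\dtw}{\mathsf{dtw}}
\newcommand{\ged}{\mathsf{ged}}
\newcommand{\DTW}{\textsf{DTW}}
\newcommand{\GED}{\textsf{GED}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\reals}{\mathbb{R}}

\title{Dynamic Time Warping and Geometric Edit Distance:\\ A Short Proof of a Subquadratic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic Time Warping (DTW) and Geometric Edit Distance (GED) measure how well two sequences of points can be aligned. Gold and Sharir showed that, for sequences of $n$ points in $\reals$, both can be computed deterministically in $O(n^2/\log\log n)$ time, and that the same holds in any constant dimension under a polyhedral metric.

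We give a short, self-contained proof of their theorem. It runs the textbook dynamic program on all small boxes of the table simultaneously, using nothing more than sorting. Signs, ties and polyhedral metrics need no additional machinery, and the running time improves to $O(n^2\log\log n/\log^{1/4}n)$.
\end{abstract}

\section{Introduction}
Dynamic Time Warping (DTW) and Geometric Edit Distance (GED) are standard ways of comparing time series, trajectories and other sequences of points. Each is the cost of a cheapest alignment of the two sequences, and each has a textbook dynamic program that takes quadratic time. For real-valued inputs nothing faster was known until Gold and Sharir~\cite{GS} obtained deterministic algorithms with running time $O(n^2/\log\log n)$.

In this paper we give a simpler proof of their result. We keep their two-stage plan, and replace the first stage, where most of their work lies, by one elementary lemma. The resulting algorithm is also faster: it saves a power of $\log n$.

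\subsection{Problem Statements}
Let $A=(p_1,\ldots,p_n)$ and $B=(q_1,\ldots,q_n)$ be sequences in a metric space $(X,\dist)$. A \emph{coupling} is a sequence $C$ of index pairs that leads from $(1,1)$ to $(n,n)$ by steps $(1,0)$, $(0,1)$ and $(1,1)$. The \DTW{} problem asks for
\[
\dtw(A,B)=\min_{C}\sum_{(\ell,m)\in C}\dist(p_\ell,q_m)
\]
and for an \emph{optimal coupling}, one that attains the minimum.

A \emph{monotone matching} is a set $\mathcal M=\{(\ell_1,m_1),\ldots,(\ell_k,m_k)\}$ of index pairs with $\ell_1<\cdots<\ell_k$ and $m_1<\cdots<m_k$. Given a \emph{gap penalty} $\rho\in\reals$, the \GED{} problem asks for
\[
\ged(A,B)=\min_{\mathcal M}\Bigl\{\sum_{(\ell,m)\in\mathcal M}\dist(p_\ell,q_m)+\rho\,(2n-2|\mathcal M|)\Bigr\}
\]
and for an \emph{optimal matching}. Until Section~\ref{sec:poly} we take $X=\reals$ and $\dist(p,q)=|p-q|$.

\section{Summary of Results and Related Works}

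\paragraph*{Prior Results.}
The quadratic algorithm for \DTW{} dates from the 1960s~\cite{Vintsyuk}. Gold and Sharir~\cite{GS} first proved the bound $O(n^2\log\log\log n/\log\log n)$ for \DTW{} and \GED{}, and later removed the triple logarithm with the SMAWK algorithm~\cite{SMAWK}. We know of no subsequent improvement or simplification for general inputs. Under the Strong Exponential Time Hypothesis, \DTW{} has no $O(n^{2-\varepsilon})$-time algorithm for any $\varepsilon>0$, even in $\reals$~\cite{BK}. It can be computed faster when the distance is small~\cite{Kuszmaul} or the sequences consist of few runs~\cite{BGMW}. Logarithmic savings are known for the related problems of string edit distance~\cite{MP,CLZ} and Fr\'echet distance~\cite{AAKS,CH}.

\paragraph*{Our Results and Related Works.}
We prove the two theorems of~\cite{GS}, with a smaller time bound.

\begin{theorem}\label{thm:line}
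For any two sequences $A,B$ of $n$ real numbers, a deterministic algorithm finds $\dtw(A,B)$ with an optimal coupling, and $\ged(A,B)$ with an optimal matching, in time
\[
O\bigl(n^2\log\log n/\log^{1/4}n\bigr),
\]
and hence in time $O(n^2/\log\log n)$.
\end{theorem}

A metric on $\reals^d$ is \emph{polyhedral} if it comes from a norm whose unit ball is a polytope with $O(1)$ facets, as $L_1$ and $L_\infty$ do for constant $d$.

\begin{theorem}\label{thm:poly}
Theorem~\ref{thm:line} also holds for sequences in $\reals^d$, for every constant $d$ and every fixed polyhedral metric.
\end{theorem}

Following Gold and Sharir, we cut the dynamic programming table into boxes of side $g$. The first stage makes every boundary-to-boundary distance in every box available in constant time. The second stage uses these distances to cross each box in $O(g\log g)$ time. Our second stage is their divide-and-conquer procedure, stated so that ties are harmless. The crossing-paths argument behind it is classical in sequence alignment~\cite{AALM,CLZ}.

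The difference is in the first stage. Gold and Sharir enumerate all candidate systems of shortest paths in a box and all sign patterns for its absolute values. They test each candidate against every competing path with Chan's dominance reporting algorithm~\cite{Chan}. They also pack the paths into machine words, tabulate their costs separately, and perturb the costs to make shortest paths unique. The dominance problem has dimension $2^{\Theta(g)}$, which limits $g$ to $O(\log\log n)$.

We need none of these steps. We follow the $O(g^3)$ operations of the ordinary dynamic program, for all boxes together (Lemma~\ref{lem:batch}). This permits $g\approx\log^{1/4}n$, so SMAWK is not needed either.

The ingredients of Lemma~\ref{lem:batch} are known. It uses Fredman's trick~\cite{Fredman} and the halving step that underlies dominance algorithms~\cite{Bentley,Chan}. Chattopadhyay, Lovett and Vinyals~\cite{CLV} refine a partition into rectangles one query at a time, as we do, to prove communication lower bounds. Cardinal and Yuditsky~\cite{CY} construct similar partitions for graphs defined by a constant number of linear inequalities. Our contribution is to apply such a refinement to the dynamic program itself, carrying its intermediate values along.

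Section~\ref{sec:prelim} proves the lemma. Section~\ref{sec:dtw} treats \DTW{}, and Section~\ref{sec:ged} treats \GED{}. The proofs do not rely on any of the results cited above.

\section{Preliminaries, the Main Tool, and the Quadratic Time Algorithm}\label{sec:prelim}
We write $[s]=\{1,\ldots,s\}$ and take logarithms to base $2$. Rows are numbered from bottom to top and columns from left to right. As in~\cite{GS}, we work on a Real RAM with $O(\log n)$-bit words, in which real numbers are only added, subtracted and compared.

A \emph{program of length $t$} is a list $f_1,\ldots,f_t$ of functions of two real vectors $x,y$. Each $f_k$ is specified as the constant $0$, a coordinate of $x$ or of $y$, or the sum, difference, minimum or maximum of two earlier functions. The next lemma runs a short program on all pairs of inputs, at constant cost per pair.

\begin{lemma}\label{lem:batch}
Suppose we are given a program $f_1,\ldots,f_t$ and vectors $x_1,\ldots,x_s$ and $y_1,\ldots,y_s$. Put $\lambda=\lceil\log(2s)\rceil$. After deterministic preprocessing in $O(s^2+t^2s\lambda^t)$ time, any value $f_k(x_i,y_j)$ can be retrieved in $O(1)$ time.
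\end{lemma}

\begin{proof}
A \emph{rectangle} is a product $I\times J$ of nonempty subsets of $[s]$, not necessarily intervals. We call the elements of $I$ its rows and those of $J$ its columns. A function $f$ \emph{splits} on $I\times J$ if there are numbers $\alpha(i)$ and $\beta(j)$ with
\[
f(x_i,y_j)=\alpha(i)+\beta(j)\qquad\text{for all }(i,j)\in I\times J.
\]
For $k=0,1,\ldots,t$ we construct a partition $\Pi_k$ of $[s]\times[s]$ into rectangles such that
\begin{enumerate}
\item[(i)] $f_1,\ldots,f_k$ split on every rectangle of $\Pi_k$, and
\item[(ii)] every row and every column occurs in at most $\lambda^k$ rectangles of $\Pi_k$.
\end{enumerate}
A rectangle stores one \emph{record} for each of its rows $i$ and one for each of its columns $j$. The record is an array holding the $k$ numbers $\alpha(i)$, or $\beta(j)$, that witness~(i).

The partition $\Pi_0$ has a single rectangle. Zero and the coordinates split on any rectangle, and so do sums and differences of functions that split on it. For such an $f_k$ we take $\Pi_k=\Pi_{k-1}$ and append one number to each record.

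Now let $f_k$ be the minimum or maximum of earlier functions $f$ and $f'$. Consider a rectangle $I\times J$ of $\Pi_{k-1}$, on which they split as $\alpha+\beta$ and $\alpha'+\beta'$. Give each row $i$ the key $\alpha(i)-\alpha'(i)$ and each column $j$ the key $\beta'(j)-\beta(j)$. Then (this is Fredman's trick)
\[
f(x_i,y_j)-f'(x_i,y_j)=\key(\text{row }i)-\key(\text{column }j).
\]
Sort the rows and columns by key into a single list, ordering equal keys arbitrarily, and cut the list in the middle. Let $I^-,J^-$ be the rows and columns in the lower half and $I^+,J^+$ those in the upper half. We have
\[
f\le f'\ \text{ on }I^-\times J^+,\qquad f\ge f'\ \text{ on }I^+\times J^-.
\]
On each of these two products $f_k$ coincides with one of $f,f'$, so it splits. We put each product, if nonempty, into $\Pi_k$, with copies of its records extended by the entry for $f_k$. The remaining pairs lie in $I^-\times J^-$ and $I^+\times J^+$. We partition them by recursing on the two halves of the list, stopping at lists of one element. The list has at most $2s$ elements, so there are at most $\lambda$ levels of cuts. On each level a row or column enters at most one new rectangle, which gives~(ii).

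Step $k$ begins with at most $2s\lambda^{k-1}$ records. It spends $O(\lambda)$ time per record on sorting and $O(t\lambda)$ on copying, so all $t$ steps take $O(t^2s\lambda^t)$ time. Finally, we go through the rectangles of $\Pi_t$ and store, for each pair $(i,j)$ in a rectangle, pointers to that rectangle's records of row $i$ and column $j$. The rectangles are disjoint, so this takes $O(s^2)$ time. The value $f_k(x_i,y_j)$ is the sum of the $k$th entries of the two records.
\end{proof}

\subsubsection*{The Quadratic Time \DTW{} Algorithm}
Let $G$ be the directed acyclic graph on $[n]\times[n]$ whose edges are the steps $(1,0)$, $(0,1)$ and $(1,1)$. Give each edge entering $(\ell,m)$ the weight $\dist(p_\ell,q_m)$. Let $\delta(v,w)$ be the least weight of a path from $v$ to $w$, or $\infty$ if there is no path. Call $(1,1)$ the \emph{origin}, and put $M[w]=\delta((1,1),w)$, which is always finite. Couplings are exactly the paths from the origin to $(n,n)$, so
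\[
\dtw(A,B)=\dist(p_1,q_1)+M[n,n].
\]
We have $\delta(v,v)=0$, and for every other vertex $w$ reachable from $v$,
\begin{equation}\label{eq:dp}
\delta(v,w)=\min_u\,\bigl\{\delta(v,u)+\wt(u,w)\bigr\},
\end{equation}
where $\wt$ is the edge weight and $u$ ranges over the at most three in-neighbors of $w$ that are reachable from $v$. Evaluating~\eqref{eq:dp} row by row, with $v$ the origin, is the quadratic algorithm.

\section{Dynamic Time Warping in Subquadratic Time}\label{sec:dtw}

\subsection*{Preparations}
Assume that $n$ is large, and set $g=\lceil\log^{1/4}n\rceil$ and $s=\lfloor(n-1)/g\rfloor$. For $i,j\in[s]$ let
\[
A_i=(p_{(i-1)g+1},\ldots,p_{ig+1}),\qquad B_j=(q_{(j-1)g+1},\ldots,q_{jg+1}).
\]
The \emph{box} $G_{i,j}$ is the subgraph of $G$ on the $g+1$ rows of $A_i$ and the $g+1$ columns of $B_j$. Adjacent boxes share a side, and fewer than $g$ rows and $g$ columns of $G$ are left over. Since paths are monotone, a path between two vertices of a box stays in that box.

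In a box, let $L$ consist of the vertices on the bottom and left sides, and $R$ of those on the right and top sides. Each has $2g+1$ vertices. We order both along the boundary, from the bottom-right corner to the top-left corner.

\subsection*{First Stage: Distances Within Boxes}
The finite distances $\delta(v,w)$ with $v\in L$ and $w\in R$ in $G_{i,j}$ are computed by the following program on $x_i=A_i$ and $y_j=B_j$. First compute the $O(g^2)$ edge weights, using
\begin{equation}\label{eq:abs}
|p-q|=\max\{p-q,\,q-p\}.
\end{equation}
Then, for each $v\in L$, evaluate~\eqref{eq:dp} at all vertices of the box that are reachable from $v$.

Reachability depends only on positions, so this is the same program for all boxes. Its length is $t=O(g^3)=O(\log^{3/4}n)$. We apply Lemma~\ref{lem:batch} to it. Since
\[
\lambda^t=2^{O(\log^{3/4}n\,\log\log n)}=n^{o(1)},
\]
the preprocessing takes $O(s^2)+n^{1+o(1)}=O(n^2/g^2)$ time. One table of size $O(g^2)$ lists, for each $(v,w)\in L\times R$, which line of the program gives $\delta(v,w)$, or that $\delta(v,w)=\infty$. Every such distance, in every box, is now available in $O(1)$ time.

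\subsection*{Second Stage: Dynamic Programming on Box Boundaries}
We compute $M$ on the first row and column of $G$ by~\eqref{eq:dp}. We then visit the boxes row by row, from left to right, and compute $M$ on $R$ in each. When we reach a box, $M$ is already known on $L$. The first vertex that a path from the origin visits in the box belongs to $L$, so
\begin{equation}\label{eq:box}
M[w]=\min_{v\in L}\,\bigl\{M[v]+\delta(v,w)\bigr\}\qquad\text{for all }w\in R.
\end{equation}
As in~\cite{GS}, we call $(v,w)\in L\times R$ a \emph{minimal pair} if $v$ attains this minimum. Equivalently, $v$ lies on a shortest path from the origin to $w$. A vertex $w$ may belong to several minimal pairs.

\begin{lemma}\label{lem:cross}
If $(v,w)$ and $(v',w')$ are minimal pairs with $v<v'$ and $w>w'$, then $(v,w')$ and $(v',w)$ are minimal pairs too.
\end{lemma}

\begin{proof}
Take shortest paths from the origin to $w$ through $v$, and to $w'$ through $v'$. Their portions from $v$ to $w$ and from $v'$ to $w'$ lie in the box. The box is a plane graph, and $v,v',w,w'$ occur in this cyclic order on its outer boundary. Hence the two portions share a vertex $z$ (trivially so if $v'=w$ or $v=w'$). Both paths reach $z$ with weight $M[z]$. Exchanging their parts after $z$ therefore gives shortest paths to $w'$ through $v$, and to $w$ through $v'$.
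\end{proof}

\paragraph{Finding Minimal Pairs.}
We evaluate~\eqref{eq:box} recursively. A call receives intervals $L'\subseteq L$ and $R'\subseteq R$ such that every vertex of $R'$ forms a minimal pair with some vertex of $L'$. Initially $L'=L$ and $R'=R$. The call takes the median $w$ of $R'$ and scans $L'$, finding $M[w]$ and a minimal pair $(v,w)$ in $O(|L'|)$ time. It then recurses on
\[
\bigl(\{v'\in L':v'\le v\},\ \{w'\in R':w'<w\}\bigr)
\quad\text{and}\quad
\bigl(\{v'\in L':v'\ge v\},\ \{w'\in R':w'>w\}\bigr),
\]
skipping a call whose second interval is empty.

These calls satisfy the requirement. Indeed, let $w'<w$ be in $R'$ and let $(v',w')$ be a minimal pair with $v'\in L'$. Either $v'\le v$, or $(v,w')$ is minimal by Lemma~\ref{lem:cross}. The case $w'>w$ is symmetric.

The recursion has $O(\log g)$ levels. On each level there are at most $|R|$ calls, and their intervals $L'$ follow one another along $L$, consecutive ones sharing at most one vertex. These intervals have total length at most $|L|+|R|$, so a box takes $O(g\log g)$ time.

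\paragraph{Completing the Computation.}
After the last box, we compute $M$ on the leftover rows and columns by~\eqref{eq:dp}, in $O(ng)$ time. We now know $M[n,n]$.

To recover a shortest path, whenever a value $M[w]$ is computed for the first time we store a pointer to the vertex that attained the minimum in~\eqref{eq:dp} or~\eqref{eq:box}. That vertex strictly precedes $w$ on a shortest path, so fewer than $2n$ pointers lead from $(n,n)$ back to the origin. Each is an edge or a minimal pair, and~\eqref{eq:dp} expands a minimal pair into a shortest path within its box in $O(g^2)$ time.

The total running time is
\[
O\bigl(n^2/g^2+s^2g\log g+ng^2\bigr)=O\bigl(n^2\log g/g\bigr)=O\bigl(n^2\log\log n/\log^{1/4}n\bigr).
\]
This proves Theorem~\ref{thm:line} for \DTW{}. \qed

\medskip
The argument used only one property of the edge weights: a single program of length $O(g^2)$ computes the weights in $G_{i,j}$ from a vector $x_i$ and a vector $y_j$. (The weights in the leftover rows and columns are evaluated directly, in constant time each.) In particular, the weights may be zero or negative. The remaining cases follow from this observation.

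\subsection{Extension to Polyhedral Metrics}\label{sec:poly}
Write the unit ball as $\{z\in\reals^d:\langle h_r,z\rangle\le1\text{ for all }r\in[c]\}$, with $c=O(1)$. Then
\begin{equation}\label{eq:poly}
\dist(p,q)=\max_{r\in[c]}\,\bigl\{\langle h_r,p\rangle-\langle h_r,q\rangle\bigr\}.
\end{equation}
In $O(n)$ time, replace each input point $p$ by the $c$ numbers $\langle h_r,p\rangle$.\footnote{For $L_1$ and $L_\infty$ this takes only additions and subtractions. For a general polytope we assume, as is implicit in~\cite{GS}, that the fixed linear forms defining the metric can be evaluated in constant time.} In these numbers~\eqref{eq:poly} is a program of constant length. Using it in place of~\eqref{eq:abs} proves Theorem~\ref{thm:poly} for \DTW{}. \qed

\section{Geometric Edit Distance in Subquadratic Time}\label{sec:ged}
Take the same grid graph on $[n+1]\times[n+1]$. Give horizontal and vertical edges the weight $\rho$, and give the diagonal edge leaving $(\ell,m)$ the weight $\dist(p_\ell,q_m)$. A path from the origin to $(n+1,n+1)$ with $k$ diagonal edges has $2n-2k$ other edges. The tails of its diagonal edges form a monotone matching whose cost is the weight of the path, and every monotone matching arises in this way. Thus $\ged(A,B)=M[n+1,n+1]$, and a shortest path yields an optimal matching.

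Append an unused point to each sequence, so that both have length $n+1$, and add $\rho$ as a coordinate to every $x_i$. By~\eqref{eq:abs} or~\eqref{eq:poly}, one program of length $O(g^2)$ again computes the weights in $G_{i,j}$ from $x_i$ and $y_j$. The algorithm of Section~\ref{sec:dtw} therefore applies, which completes the proofs of Theorems~\ref{thm:line} and~\ref{thm:poly}. \qed

\medskip
A gap penalty that depends on the skipped point, such as the linear penalties allowed in~\cite{GS}, is handled in the same way: store each point's penalty as one more coordinate of that point.

\end{document}
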